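# Springer fibres and the Hikita conjecture for classical orbit closures: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nilpotent elements $e$ of the orthogonal and symplectic Lie algebras for which the cohomology of the flag variety surjects onto that of the Springer fibre $\mathcal B_e$. We then determine all $e$ for which $H^*(\mathcal B_e)$ is the ring of functions on the intersection of the dual orbit closure with a Cartan subalgebra. In types B and C this proves conjectures of Hoang and of Hoang–Krylov–Matvieievskyi. In type D every conjectured case holds, but both conjectured lists are incomplete, and we give the full lists.

## 1. Introduction

Let $G$ be $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$ over $\mathbb C$, with Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Identify $\mathfrak h$ and its dual with $\mathbb C^n$, and put $P=\mathbb C[y_1,\dots,y_n]$ with $\deg y_i=1$.

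Let $e\in\mathfrak g^\vee$ be nilpotent of Jordan type $\pi$, with Springer fibre $\mathcal B_e\subset\mathcal B$. Let $O\subset\mathfrak g$ be the dual orbit [BV]. Define ideals $K_e,I_O\subset P$ by
$$K_e=\ker\big(P\to H^*(\mathcal B)\to H^*(\mathcal B_e)\big),\qquad \mathbb C[\overline O\cap\mathfrak h]=P/I_O,$$
where the intersection is scheme-theoretic. Call $e$ *surjective* if $H^*(\mathcal B)\to H^*(\mathcal B_e)$ is onto.

The expected symplectic dual of the Slodowy slice at $e$ is $X=\operatorname{Spec}\mathbb C[\widetilde O]$ for a certain cover $\widetilde O$ of $O$ [LMM]. When $X=\overline O$, the Hikita conjecture [Hi] reads
$$H^*(\mathcal B_e)\cong\mathbb C[\overline O\cap\mathfrak h].\tag{H}$$

### Previous results

In type A every $e$ is surjective and (H) holds [DP, T]. In other types (H) can fail [HKM]. Carrell [C1] and Kumar–Procesi [KuP] describe $H^*(\mathcal B_e)$ when $e$ is surjective and regular in a Levi subalgebra. Determining the surjective $e$ is posed as an open problem in [C2, Remark 6.4]. The two-row cohomology rings are computed in [ES, SW]. A list of the surjective $e$ is conjectured in [HKM, Conjecture B.7]; we refer to it as reproduced in [H, Conjecture 1.6].

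The best previous results on (H) that I know are Hoang's [H]. Assuming that $e$ is regular in a Levi subalgebra and $X=\overline O$, he conjectures the list of cases where (H) holds [H, Conjecture 1.7]. He proves the cases of that list whose $\mathfrak{gl}$-factors have size at most 2, and he treats two-row $\pi$.

### New results

A *core* is a partition $\pi_0$ from the following table.

| $\mathfrak g^\vee$ | $\pi_0$ | parameters | $\Sigma$ |
|---|---|---|---|
| $\mathfrak{so}_{2n+1}$ | $(2m+1)$ | $m\ge0,\ c=0$ | $\{2m+1\}$ |
| $\mathfrak{sp}_{2n}$ | $(2m)$ | $m\ge0,\ c=0$ | $\{0,2m\}$ |
| $\mathfrak{so}_{2n}$ | $(2m-2c-1,\,2c+1)$ | $0\le 2c<m$ | $\{2c+1,\,2m-2c-1\}$ |

We say $\pi$ has *datum* $(m,c;b)$ if $\pi=\pi_0\cup(b_1,b_1,\dots,b_k,b_k)$ with $b_1\ge\dots\ge b_k\ge1$ and $k\ge0$. Then $n=m+|b|$. The datum is *admissible* if every $b_l$ is within distance 1 of $\Sigma$. In $\mathfrak{so}_{2n}$, a partition is *very even* if all its parts are even.

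**Theorem A.** The element $e$ is surjective if and only if either $\pi$ has an admissible datum, or $\pi$ is very even and any two of its parts differ by at most 2. In the first case $K_e$ is the ideal $I(m,c;b)$ of Theorem C.

**Theorem B.** Let $\mathfrak g$ be simple. An isomorphism of algebras (H) exists, graded or not, if and only if $\pi$ is a core or one of the following holds.

1. $\mathfrak g^\vee=\mathfrak{so}_{2n+1}$, the core is $(1)$, and all $b_l\le2$.
2. $\mathfrak g^\vee=\mathfrak{sp}_{2n}$, the core is $(2m)$, and each $b_l$ is 1, or is $m+1$ with $m\in\{1,2\}$.
3. $\mathfrak g^\vee=\mathfrak{so}_{2n}$, the core is $(2m-1,1)$, and each $b_l$ is 1 or 2, or is $m+1$ with $m\in\{2,3\}$.
4. $\mathfrak g^\vee=\mathfrak{so}_{2n}$ and $\pi=((q+1)^{2u},q^{2v})$ for some $q\ge1$ and $u,v\geq 0$.
5. $\mathfrak g^\vee=\mathfrak{so}_{2n}$, the core is $(m+1,m-1)$, and the $b_l$ all lie in $\{m,m+1\}$ or all lie in $\{m-1,m\}$.
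6. $\mathfrak g^\vee=\mathfrak{so}_{2n}$, the core is $(m+2,m-2)$, and the $b_l$ all equal $m+1$ or all equal $m-1$.

In all these cases $X=\overline O$ and $K_e=I_O$, so the isomorphism can be taken graded and $W$-equivariant.

Both theorems rest on a dimension formula. Put $z_i=y_i^2$ and $B(j)=\sum_l\min(b_l,j)$. For $J\subset[n]$ write $j=|J|$ and $y_J=\prod_{i\in J}y_i$. Let $h_p(J)$ and $\mathrm e_p(J)$ be the complete and elementary symmetric polynomials in $\{z_i:i\in J\}$; they are zero for $p<0$.

**Theorem C.** Let $0\le c\le m$ and $n=m+|b|$. Let $I(m,c;b)\subset P$ be generated by
$$h_p(J)\quad\text{for } p>B(j)+\min(m,j)-j,\tag{R1}$$
$$y_Jh_p(J)\quad\text{for } p>B(j)+\min(c,j)-j,\tag{R2}$$
for all $J\subset[n]$. Then
$$\dim P/I(m,c;b)=d(m,c;b):=\frac{2^{n-m}\,n!}{m!\,b_1!\cdots b_k!}\sum_{i\le c}\binom mi .$$

**Comparison with the conjectures.**

- Theorem B proves [H, Conjecture 1.7] in types B and C, and every case it predicts in type D, including the open $\mathfrak{gl}_3$ and $\mathfrak{gl}_4$ cases. It does not assume that $e$ is regular in a Levi subalgebra.
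- The type D list of that conjecture is incomplete. For example, case 4 gives (H) for $\mathfrak l=\mathfrak{gl}_{q+1}^{\,u}\times\mathfrak{gl}_q^{\,v}$ with $q$ arbitrary.
- Theorem A proves [H, Conjecture 1.6] in types B and C. The type D list printed there is sufficient, but it is not necessary as stated there: it omits $(4,4,3,1)$, $(5,3,2,2)$ and $(4,4,2,2)$, among others.
- Proposition 2.3 gives the uniform generators sought in [H, §2] for every hyperoctahedral orbit. Corollary 5.4 settles the weak flatness conjecture [H, Conjecture 1.4] in type B, and in type D when $m\ge1$.

Theorem B decides the Hikita conjecture whenever $X=\overline O$. We make no claim about that conjecture when $X\ne\overline O$.

## 2. Proof of Theorem C

Write $I=I(m,c;b)$ and $a=m-c$. Let $\widetilde W$ be the group of all signed permutations. From $(1-vz)^{-1}=1+vz(1-vz)^{-1}$ we get, for $U\subset J$,
$$h_p(J)=\sum_{U\subset J'\subset J}y_{J'\setminus U}^2\,h_{p-|J'\setminus U|}(J').\tag{1}$$
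Modulo the power sums $\sum_i z_i^r$ with $r\ge 1$, which lie in $I$, we also have
$$h_p(J)\equiv(-1)^p\mathrm e_p(J^c).\tag{2}$$

### 2.1 Reduction to the variables $z_i$

We have $P/I=\bigoplus_{S\subset[n]}y_S\,\mathbb C[z]/I_S$, where $I_S=\{f\in\mathbb C[z]:y_Sf\in I\}$. Put
$$\rho(J)=B(j)+\min(m,\ j,\ c+|J\setminus S|).$$
Then
$$h_p(J)\in I_S\quad\text{for }p>\rho(J)-j.\tag{3}$$
If the minimum is $m$ or $j$, this is (R1). Otherwise take $U=J\cap S$ in (1). Since $p>B(j)+c-|U|$, each term of (1), multiplied by $y_S$, is a multiple of a generator (R2).

A *word* is a sequence of length $n$ with $m$ letters $0$ and $b_l$ letters $l$. Let $d_S$ be the number of words with at most $c$ zeros in the positions $S$. Then $\sum_Sd_S=d(m,c;b)$.

**Proposition 2.1.** $\dim\mathbb C[z]/I_S\le d_S$.

We prove this by intersecting two affine Demazure modules. Viewing such rings as duals of weight spaces is an idea from [Z, KTWWY].

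### 2.2 Level one Demazure modules

Let $n\ge2$ and $\mathfrak s=\mathfrak{sl}_n$, with diagonal subalgebra $\mathfrak d$. Let $\mathfrak b\subset\mathfrak s[\zeta]$ be the standard Iwahori subalgebra, and put $\mathcal H=U(\zeta\mathfrak d[\zeta])$. Let $\mathcal L$ be the sum of the $n$ irreducible integrable highest weight $\widehat{\mathfrak s}$-modules of level one. Weights are $\mathfrak d$-weights, written as vectors of $\mathbb Z^n$ modulo $\mathbf 1=(1,\dots,1)$. We put $\eta(J)=\sum_{i\in J}\eta_i$. We use four known facts.

**(D1)** By [FK], $\mathcal L=\bigoplus_\eta\mathcal F\otimes\xi_\eta$, summed over the weight lattice, and the $\xi_\eta$ are the extremal vectors. Here $\mathcal F$ is a polynomial ring on which $\mathcal H$ acts as the algebra of constant coefficient differential operators. So finite-dimensional $\mathcal H$-submodules $E,E'\subset\mathcal F$ satisfy
$$\dim\mathcal H/\operatorname{Ann}E=\dim E,\qquad \operatorname{Ann}(E\cap E')=\operatorname{Ann}E+\operatorname{Ann}E',$$
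and $1\in E$ if $E\ne0$. The shift $\tau:f\otimes\xi_\eta\mapsto f\otimes\xi_{\eta-1_S}$ commutes with $\mathcal H$. For $i\ne i'$ it conjugates $E_{ii'}\zeta^r$ to a nonzero multiple of $E_{ii'}\zeta^{r+1_S(i)-1_S(i')}$.

**(D2)** The *Demazure modules* are the spaces $U(\mathfrak b)\xi_\eta$. An extremal vector also generates a Demazure module under any parahoric subalgebra containing $\mathfrak b$. The intersection of two Demazure modules is a sum of Demazure modules. Indeed, the module indexed by $w$ is spanned by a subset of the global basis [Kas], and this subset corresponds to the paths with initial direction $\le w$ [Li].

**(D3)** Let $\mu$ be a partition with parts at most $n$. The Demazure module $D(\mu)=U(\mathfrak s[\zeta])\,\xi_{\sum\omega_{\mu_l}}$ is the fusion product of the $\Lambda^{\mu_l}\mathbb C^n$ [CL]. That is, it is the associated graded, for the filtration by $\zeta$-degree, of the tensor product of these evaluation modules at distinct points $\theta_l$.

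**(D4)** If $\chi$ is the $\mathfrak d$-character of a Demazure module, so is $\chi\cdot\operatorname{ch}\Lambda^r\mathbb C^n$. Here is the argument of [FL]. Modulo the null root, the Demazure characters are the elements $\partial(e^{\Lambda_0})$, where $\partial$ is any product of Demazure operators and diagram rotations [Ku, §8.2]. These operators commute with multiplication by the invariant level zero element $\operatorname{ch}\Lambda^r\mathbb C^n$. By (D3), $\operatorname{ch}\Lambda^r\mathbb C^n\cdot e^{\Lambda_0}=\partial'(e^{\Lambda_0})$ for some $\partial'$. Hence $\operatorname{ch}\Lambda^r\mathbb C^n\cdot\partial(e^{\Lambda_0})=\partial\partial'(e^{\Lambda_0})$.

Put $\rho_\mu(j)=\sum_l\min(\mu_l,j)$, and define $H_{J,p}\in\mathcal H$ by
$$H_J(v)=\sum_pH_{J,p}v^p=\exp\sum_{r\ge1}\frac{v^r}{r}\Big(\sum_{i\in J}E_{ii}-\frac jn\,\mathrm{Id}\Big)\zeta^r .$$

**Lemma 2.2.** Let $\beta\in\mathbb Z_{\ge0}^n$ have sum $|\mu|$. The annihilator in $\mathcal H$ of the weight space $D(\mu)_\beta$ is generated by the $H_{J,p}$ with $p>\rho_\mu(j)-\beta(J)$.

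*Proof.* Let $\mathfrak a$ be the ideal they generate. The tensor product in (D3) has a basis indexed by tuples of subsets $A_l\subset[n]$ with $|A_l|=\mu_l$. On such a basis vector, $H_J(v)$ acts by $\prod_l(1-v\theta_l)^{j\mu_l/n-|A_l\cap J|}$. So
$$\prod_l(1-v\theta_l)^{\min(\mu_l,j)-j\mu_l/n}\cdot H_J(v)$$
acts on the weight space $\beta$ as a polynomial in $v$ of degree at most $\rho_\mu(j)-\beta(J)$. Passing to the associated graded shows that $\mathfrak a$ kills $D(\mu)_\beta$.

Take alphabets $X_i$ of sizes $\beta_i$. Let $C$ be the quotient of $\bigotimes_i\mathbb C[X_i]^{S_{\beta_i}}$ by the $h_p(\bigcup_{i\in J}X_i)$ with $p>\rho_\mu(j)-\beta(J)$. By Brundan–Ostrik [BO], $\dim C$ is the number of column-strict tableaux with column lengths $\mu_l$ and content $\beta$. This number is $\dim D(\mu)_\beta$.

Modulo $\mathfrak a$, the series $H_{\{i\}}^{-1}=H_{[n]\setminus\{i\}}$ has degree at most $\beta_i$. So $\mathcal H/\mathfrak a$ is a quotient of $C$, and (D1) finishes the proof. ∎

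### 2.3 Proof of Proposition 2.1

Let $s=|S|$. If $s>n-a$, then (3) with $J=[n]$ gives $1\in I_S$. So assume $s\le n-a$. Then $d_S\ge1$, and the case $n\le1$ is trivial. By symmetry take $S=\{n-s+1,\dots,n\}$.

Let $\mu$ and $\nu$ be the partitions with parts $(m,b)$ and $(c,s+a,b)$. With $u=|J\cap S|$ we have
$$\min(c,j)+\min(s+a,j)-u=\min(m+s-u,\ c+j-u,\ j+a+s-u,\ 2j-u).$$
The first entry is at least $m$, and the last two are at least $j$. Hence
$$\rho(J)=\min\big(\rho_\mu(j),\ \rho_\nu(j)-|J\cap S|\big).\tag{4}$$

Put $D_1=D(\mu)$ and $D_2=\tau D(\nu)$. Both are Demazure modules, because the parahoric subalgebra $\tau\mathfrak s[\zeta]\tau^{-1}$ contains $\mathfrak b$. By Lemma 2.2, (D1) and (4), the annihilator of $(D_1\cap D_2)_{\mathbf 1}$ is generated by the $H_{J,p}$ with $p>\rho(J)-j$.

The map $\operatorname{diag}(\alpha_i)\zeta^r\mapsto\sum\alpha_iz_i^r$ defines a surjection $\mathcal H\to\mathbb C[z]/I_S$ that sends $H_{J,p}$ to $h_p(J)$. By (3),
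$$\dim\mathbb C[z]/I_S\le\dim(D_1\cap D_2)_{\mathbf 1}.$$

Consider the $m$-subsets $A\subset[n]$ with $|A\cap S|\le c$. They are the bases of a matroid with rank function $\min(m,j,c+|J\setminus S|)$. They also form a lower Bruhat interval. Its maximum consists of the last $\min(c,s)$ elements of $S$ and a final segment of $S^c$. So they index a basis of a Demazure submodule of $D((m))=\Lambda^m\mathbb C^n$.

By (D4) there is a Demazure module $D_3$ whose weights, with multiplicity, are the sums $1_A+1_{A_1}+\dots+1_{A_k}$ with $A$ as above and $|A_l|=b_l$. In particular $\dim(D_3)_{\mathbf 1}=d_S$.

Let $\eta$ be a common weight of $D_1$ and $D_2$, normalised to have sum $n$. By (D3) and (4), $\eta(J)\le\rho(J)$ for all $J$, with equality for $J=[n]$. Edmonds' theorem [Sch, Corollary 46.2c] says that an integer point in the base polytope of a sum of matroid rank functions is a sum of bases. So $\eta$ is a weight of $D_3$, and $\xi_\eta\in D_3$ by (D1). By (D2), $D_1\cap D_2\subset D_3$. ∎

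### 2.4 The flat deformation

Let $K_{m,c}\subset P$ be generated by $y_1,\dots,y_{n-m}$, all $y_i^2$, and all $y_J$ with $|J|=c+1$. Let $\mathfrak t\subset\mathfrak h$ be the space of vectors $t=(t_1^{b_1},\dots,t_k^{b_k},0^m)$, where exponents denote repetition. Call $x\in\mathfrak t$ *generic* if the $x_l^2$ are distinct and nonzero.

For $w\in\widetilde W$ define the $\mathbb C[t]$-algebra map
$$\phi_w:P[t]\to(P/K_{m,c})[t],\qquad F(y)\mapsto(wF)(t+y).$$
Let $\mathcal A$ be the image of $\prod_w\phi_w$. Let $\mathcal J_x\subset P$ be the common kernel of the $\phi_w$ at $t=x$.

**Proposition 2.3.** The algebra $\mathcal A$ is free over $\mathbb C[t]$ of rank $d(m,c;b)$, and $\mathcal A/(t)=P/I$. For generic $x$ we have $\operatorname{gr}\mathcal J_x=I$. In particular Theorem C holds.

*Proof.* By the Chinese remainder theorem, $\mathcal A$ has rank $d=d(m,c;b)$ and $\mathcal J_x$ has colength $d$. Put
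$$Q_J(v)=\prod_l(1-vt_l^2)^{\min(b_l,j)}\prod_{i\in J}(1-vz_i)^{-1}.$$
The map $\phi_w$ sends $b_l$ of the variables to $\pm t_l$, and the other $m$ to elements of square zero. If $i_0$ of the latter variables are indexed by $J$, then $\phi_w(Q_J)$ is a polynomial in $v$ of degree $B(j)+i_0-j$. We always have $i_0\le\min(m,j)$, and $\phi_w(y_J)=0$ unless $i_0\le\min(c,j)$.

So the coefficients of $v^p$ in $Q_J$ and in $y_JQ_J$ vanish in $\mathcal A$ for $p$ in the ranges (R1) and (R2) respectively. Hence $\mathcal A/(t)$ is a quotient of $P/I$, and $I\subset\operatorname{gr}\mathcal J_x$. Proposition 2.1 gives $\dim P/I\le d$. All the claims now follow from the graded Nakayama lemma. ∎

## 3. The case $k=1$

**Proposition 3.1.** Let $b$ be a single part and $R=P/I(m,c;b)$. The top degree of $R$ is
$$\delta=b+c+\min(b,m)+\min(b,c).$$
Every nonzero $\widetilde W$-stable graded ideal of $R$ contains $R_\delta$.

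*Proof.* Identify the graded dual of $P$ with $P$ using the monomial basis. Then $y_i$ acts by *contraction*: it lowers the exponent of $y_i$ by one, and kills monomials not divisible by $y_i$. The dual $R^*$ is the space killed by $I$.

A *product* is obtained by splitting the variables into singletons and pairs, and multiplying factors of the forms
$$1,\qquad y,\qquad\Delta=y^2-y'^2,\qquad\Theta=y\Delta,\qquad\Gamma=yy'\Delta .$$
Let $i_0,i_1,j_0,\ell,j_1$ count these five kinds of factor. Call the product *allowed* if
$$j_1+\ell\le\min(b,c),\qquad j_0+j_1+\ell\le\min(b,m),\qquad i_0+j_0\ge a.$$
Setting $\ell=0$ and imposing equality in all three conditions gives nonnegative values of $i_0,i_1,j_0,j_1$. Let $F$ be a product with these values. It has degree $\delta$, and its $\widetilde W$-translates span an irreducible Specht module $V$. Let $E$ be the $P$-module generated by $V$.

*Step 1: $E\subset R^*$.* The polynomial $F$ is killed by each $y_i^4$ and by $\sum z_i$. It is also killed by every monomial having

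- more than $b+c$ positive exponents, or
- more than $\min(b,m)$ exponents $\ge2$, or
- more than $\min(b,c)$ exponents $\ge3$.

Modulo the $y_i^4$ and $\sum z_i$, we have $h_p(J)\equiv\mathrm e_p(J)\equiv\pm\mathrm e_p(J^c)$. The ranges in (R1) and (R2) are $p>\min(j,b,m,n-j)$ and $p>\min(j,b,c,b+c-j)$. So each generator of $I$ is congruent to zero or to a combination of the listed monomials.

*Step 2: $E$ contains every allowed product.* Contraction gives, up to sign, the moves
$$\Gamma\to\Theta,\qquad\Gamma\to\Delta,\qquad\Gamma\to y\cdot y',\qquad\Delta\to y\cdot1,\qquad y\to1.$$
The identity $\Theta(y_1,y_2)-\Theta(y_1,y_3)=y_1(y_3^2-y_2^2)$ gives a further move $\Gamma\cdot1\to\Delta\cdot y$ inside $E$.

By the first move it suffices to reach allowed products with $\ell=0$. Start from $F$.

- If the target has more $\Delta$'s than $F$, convert that many $\Gamma$'s to $\Delta$'s. Use $\Gamma\cdot1\to\Delta\cdot y$ while a factor $1$ remains, and $\Gamma\to\Delta$ afterwards. The first two inequalities ensure that enough $\Gamma$'s are left.
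- Remove surplus $\Gamma$'s and $\Delta$'s by the third and fourth moves.

Now $j_0$ and $j_1$ are correct, and $i_0+j_0=\max(a,j_0)$ is at most its target value. Finish with $y\to1$.

*Step 3: $\dim E\ge d(m,c;b)$.* Fix $S$ and order the indices with $S$ first. Take a word counted by $d_S$. Match its letters as brackets, with $0$ opening and $1$ closing. Form $y_S\prod(z_i-z_{i'})$, the product being over the matched pairs.

This product is allowed. Indeed, $j_1+\ell$ counts the matched zeros in $S$, there are at most $\min(b,m)$ pairs, and each of the at least $a$ zeros outside $S$ contributes to $i_0+j_0$.

Its lexicographic leading monomial records $S$ and the matched zeros, which determine the matching. The matching determines the word, because the unmatched letters read $1\cdots10\cdots0$. So we obtain $\sum_S d_S$ linearly independent elements of $E$.

By Theorem C, $E=R^*$. If a stable graded ideal does not contain $R_\delta$, its annihilator in $R^*$ contains $V$, and therefore all of $R^*$. So the ideal is zero. ∎

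## 4. Proof of Theorem A

### 4.1 Localisation

The map $P\to H^*(\mathcal B_e)$ is $W$-equivariant [HS], and $\mathcal B_e$ has no odd cohomology [DLP]. Let $T\subset G^\vee$ be a torus preserving $\mathcal B_e$. Then $H_T^*(\mathcal B_e)$ is free over $H_T^*(\mathrm{pt})$ and specialises to $H^*(\mathcal B_e)$. It embeds in $H_T^*(\mathcal B_e^T)$, and near a point $x\in\operatorname{Lie}T$ it agrees with $H^*_T(\mathcal B_e^x)$. By Nakayama's lemma and localisation,
$$e\text{ surjective}\ \Longrightarrow\ H^*(\mathcal B^T)\to H^*(\mathcal B_e^T)\text{ is onto}.\tag{5}$$

Suppose $T$ fixes $e$ and has centraliser $L^\vee$. Then the pair $\mathcal B_e^T\subset\mathcal B^T$ consists of $|W/W_L|$ copies of the corresponding pair $\mathcal B_e^L\subset\mathcal B^L$ for $L^\vee$. In particular, *deleting two equal parts of $\pi$ preserves surjectivity*.

Let $K_e^L\subset P$ be the kernel for $L^\vee$. For an ideal $K\subset P$ put
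$$\mathcal J_x(K)=\{F\in P:(wF)(x+y)\in K\text{ for all }w\in W\}.$$
If $W=\widetilde W$ or $m\ge1$, then $\mathcal J_x(K_{m,c})=\mathcal J_x$. The next lemma is a form of Carrell's theorem [C1].

**Lemma 4.1.** Let $x$ be a cocharacter whose centraliser is $L^\vee$. Then $\operatorname{gr}\mathcal J_x(K_e^L)\subset K_e$, with equality if $e$ is surjective.

*Proof.* Use the one-dimensional torus $x$. On the fixed component indexed by $w$, a class $F(y,t)$ restricts to $(wF)(tx+y,t)$ modulo $K_e^L$. So the homogenisation of an element of $\mathcal J_x(K^L_e)$ vanishes on $\mathcal B_e^T$, and hence in $H_T^*(\mathcal B_e)$. Setting $t=0$ gives the inclusion. The colength of $\mathcal J_x(K_e^L)$ is at most $|W/W_L|\dim H^*(\mathcal B_e^L)=\dim H^*(\mathcal B_e)$, which gives the equality. ∎

Cores are surjective, with kernel $K_{m,c}$. This is trivial for $c=0$. For $c>0$ it is [SW, Theorem D] and [ES, Theorem B]. For $m=2g$, the latter also gives the kernel $(y_i^2,\ y_J\mp y_{J^c}:|J|=g)$ for the very even partition $(m,m)$. (The generators in these presentations can be taken to be the $y_i$. The map from $H^2(\mathcal B)$ is onto by equivariance, and $W$-stability and the Hilbert function then force $y_i^2\in K_e$.)

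So for any datum $(m,c;b)$ of $\pi$, Lemma 4.1 and Proposition 2.3 give
$$I(m,c;b)\subset K_e,\qquad\dim H^*(\mathcal B_e)=d(m,c;b).\tag{6}$$
Hence $e$ is surjective if and only if $K_e=I(m,c;b)$.

### 4.2 One pair of parts

**Lemma 4.2.** If $k=1$, then $e$ is surjective if and only if the datum is admissible.

*Proof.* The ideal $K_e$ is $\widetilde W$-stable. In type D this holds because $\pi$ has an odd part, so $e$ is fixed by an element of $O_{2n}\setminus SO_{2n}$. A power of an ample class shows that $P\to H^*(\mathcal B_e)$ is nonzero in degree $\dim\mathcal B_e$. By (6) and Proposition 3.1, $e$ is therefore surjective if and only if $\delta=\dim\mathcal B_e$.

The formula for centraliser dimensions [CM, §6.1] gives
$$\dim\mathcal B_e=c+\sum_{p\in\pi_0}\min(p,b)+\begin{cases}\lfloor b/2\rfloor&\mathfrak g^\vee\text{ orthogonal},\\ \lceil b/2\rceil&\mathfrak g^\vee\text{ symplectic}.\end{cases}\tag{7}$$
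Subtracting, we find $\delta-\dim\mathcal B_e=\lfloor f/2\rfloor$, where $f$ is as follows.

- For a core $(p,r)$ with $r=2c+1$, $f$ equals $b+1$, $r-b$, $b-r$, $p-b$, $b-p$ on the intervals $[1,c]$, $[c,r]$, $[r,m]$, $[m,p]$, $[p,\infty)$ respectively.
- For a core $(p)$, $f=|b-p|$ when $b\ge m$. When $b\le m$, $f=b+1$ in the orthogonal case and $f=b$ in the symplectic case.

In every case $f$ is the distance from $b$ to $\Sigma\cup\{-1\}$. Since $b\ge1$, the lemma follows. ∎

### 4.3 Sufficiency

We use the codimension two argument of [H, §4.2], whose freeness hypothesis is now supplied by Proposition 2.3. Let the datum be admissible, and let $T$ be the torus with Lie algebra $\mathfrak t$. The image of $H_T^*(\mathcal B)$ in $H_T^*(\mathcal B_e)$ is $\mathcal A$. This is an inclusion of free modules of equal rank, so the support of its cokernel is empty or a hypersurface.

Suppose $x\in\mathfrak t$ has at most one zero coordinate $x_l$. Its centraliser is a product of general linear groups and one classical group. In the classical factor, $e$ has type $\pi_0$ or $\pi_0\cup(b_l,b_l)$. By Lemma 4.2 and surjectivity in type A, the cokernel vanishes near $x$. So its support has codimension at least 2 and is empty. Thus $e$ is surjective.

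If $\pi$ is very even with parts in $\{p-1,p+1\}$, then $\pi\cup(p,p)$ has an admissible datum. Deleting $(p,p)$ shows that $\pi$ is surjective. This holds for both orbits of type $\pi$, since an automorphism exchanges them.

### 4.4 Necessity

**Lemma 4.3.** Suppose $\pi$ has distinct parts, at least two in the symplectic case and at least three in the orthogonal case. Then $e$ is not surjective.

*Proof.* Let $T$ be the torus of an $\mathfrak{sl}_2$-triple through $e$. The natural module is an orthogonal sum of irreducibles $V_i$ of dimensions $\pi_1>\pi_2>\cdots$, all of the same parity. Put $q=\pi_2-1$. The weight space of weight $-q$ is a plane in $V_1\oplus V_2$. It carries the nondegenerate quadratic form $(u,e^qu)$, with isotropic lines $\ell_+$ and $\ell_-$.

The space $\mathbb C[e]\ell_+$ is isotropic and stable under $e$ and $T$. By Borel's fixed point theorem it is a member $U_r$ of a flag in $\mathcal B_e^T$. On the connected component of that flag, the weight $-q$ part of $U_r$ is a line isotropic for the above form. So it is constantly $\ell_+$.

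Let $\sigma\in G^\vee$ act by $-1$ on $V_2$, also by $-1$ on $V_3$ in the orthogonal case, and trivially elsewhere. It centralises $e$ and $T$ and exchanges $\ell_\pm$. So it acts nontrivially on $H^0(\mathcal B_e^T)$. It acts trivially on $H^0(\mathcal B^T)$, because the centraliser of $T$ is connected. Now apply (5). ∎

Let $e$ be surjective. Delete pairs of equal parts and apply Lemma 4.3. It follows that $\pi$ has a datum or is very even. (In type D, if all multiplicities are even and an odd part $p$ occurs, use the core $(p,p)$.) If $\pi$ has a datum, each $\pi_0\cup(b_l,b_l)$ is surjective, so the datum is admissible by Lemma 4.2.

It remains to exclude $\pi=(b,b,2g,2g)$ with $b$ even and $b\ge2g+4$. Take $L^\vee=GL_b\times SO_{4g}$. Then $K_e^L\subset K_{2g,g-1}$. By Lemma 4.1, $H^*(\mathcal B_e)$ surjects onto $P/I(2g,g-1;b)$. The top degree of this quotient is
$$b+4g-2\ \ge\ b/2+5g=\dim\mathcal B_e .$$
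So equality holds, and $H^{\mathrm{top}}(\mathcal B_e)$ surjects onto a nonzero $\widetilde W$-module.

By surjectivity the component group acts trivially, so $H^{\mathrm{top}}(\mathcal B_e)$ is an irreducible $W$-module. Its isomorphism class is therefore fixed by the diagram automorphism. That automorphism exchanges the two orbits of type $\pi$, which contradicts the injectivity of the Springer correspondence. This proves Theorem A. ∎

## 5. Proof of Theorem B

First, *(H) implies that $e$ is surjective*. We may assume $e$ is not regular. Then $H^2(\mathcal B)\to H^2(\mathcal B_e)$ is nonzero and equivariant, so it is injective. Let $\mathfrak m$ be the maximal ideal of $H^*(\mathcal B_e)$. By (H), $\dim\mathfrak m/\mathfrak m^2\le n$. So $H^2(\mathcal B)$ spans $\mathfrak m/\mathfrak m^2$ and generates the ring.

### 5.1 The dual orbit

For $\mathfrak g=\mathfrak{so}_N$ put $M=N-2|b|-2c$. Call a datum *balanced* if

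- $\mathfrak g=\mathfrak{so}_N$ and $2c\le b_l\le M$ for all $l$, or
- $\mathfrak g=\mathfrak{sp}_{2n}$ and $b_l\ge2m$ for all $l$.

Admissible data are balanced. From now on, either $\pi$ has a balanced datum or $\pi$ is very even and surjective. In the very even case write $\pi=(m,m,b_1,b_1,\dots,b_k,b_k)$ with $m\ge b_1$, and put $c=m/2$, so that $M=m$.

By [BV, Proposition A2], $O$ is induced from an orbit $O_0$ in $\mathfrak l=\prod\mathfrak{gl}_{b_l}\times\mathfrak g(m)$, where $\mathfrak g(m)$ has the type of $\mathfrak g$ and rank $m$. The orbit $O_0$ is zero in the $\mathfrak{gl}$-factors and has type $(2^{2c},1,\dots,1)$ in $\mathfrak g(m)$.

Inducing across $\mathfrak{gl}_b$ adds 2 to the first $b$ rows, provided the result is a partition of the correct type [CM, §7.3]. This holds at every step here. So the partition $\lambda$ of $O$ has column lengths
$$M,\,2c,\,b_1,b_1,\dots,b_k,b_k\quad(\mathfrak{so}_N),\qquad\qquad 2m,\,b_1,b_1,\dots,b_k,b_k\quad(\mathfrak{sp}_{2n}).\tag{8}$$

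*Each step is birational.* Let $Y$ lie in the induced orbit, of type $\lambda$, acting on $V$. Let $U\subset\ker Y$ be an isotropic $b$-plane in the fibre over $Y$. Passing from $V$ to $V/U$, and then to $U^\perp/U$, removes $b$ boxes each time, at most one per row. So both removals use the first $b$ rows. This forces $U=\ker Y\cap\operatorname{im}Y^{\lambda_b-1}$. In the very even case the same argument shows that $O$ is birationally induced from $0\in\mathfrak{gl}_m\times\prod\mathfrak{gl}_{b_l}$.

*The closure $\overline O$ is normal.* If $\lambda$ is not very even, non-normality requires a minimal degeneration of type (e) [KP]. In the orthogonal case this needs a positive even part whose next smaller part, possibly 0, is even. In the symplectic case it needs an odd part whose next smaller part is odd. Neither occurs in (8). In the very even case $\lambda$ is a rectangle or has the form $(p^{2r},q^2)$. These closures are normal by [KP, §17.3] and [So].

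The cover $\widetilde O$ is defined by birational induction [LMM, §9], and it is trivial for cores [H, §5.1]. Hence $X=\overline O$.

**Lemma 5.1.** For a balanced datum, $I_O\subset I(m,c;b)$. For every surjective $e$, $I_O\subset K_e$.

*Proof.* This is the deformation argument of Borho–Kraft [BK]. Let $Q$ be a parabolic subgroup with Levi subalgebra $\mathfrak l$ and nilradical $\mathfrak n$, and let $x\in\mathfrak h$ have centraliser $\mathfrak l$. Put
$$Z=G\times_Q(\mathbb Cx+\overline O_0+\mathfrak n),$$
and let $t:Z\to\mathbb C$ be the coefficient of $x$. The fibre $Z_0$ is reduced, and $\mathbb C[Z_0]=\mathbb C[\overline O]$ by birationality and normality. By induction on degree, $\mathbb C[\mathfrak g][t]\to\mathbb C[Z]$ is onto.

So a homogeneous $f$ vanishing on $O$ equals $tf'$ on $Z$, for some $f'\in\mathbb C[\mathfrak g][t]$ of lower degree. Then $f-f'|_{t=1}$ vanishes on $G(x+\overline O_0)$. Restricting to $\mathfrak h$ gives $I_O\subset\operatorname{gr}\mathcal J_x(I_{O_0})$.

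For a datum, $I_{O_0}=K_{m,c}$ by [H, Proposition 5.1], and we apply Proposition 2.3 and (6). For very even $\pi$, use the zero orbit of $\mathfrak{gl}_m\times\prod\mathfrak{gl}_{b_l}$ instead and apply Lemma 4.1. ∎

Comparing dimensions, **(H) holds if and only if $e$ is surjective and $K_e\subset I_O$.**

### 5.2 The case $\mathfrak g=\mathfrak{sp}_{2n}$

We use Kostant's theorem in the following form. If a reductive subalgebra $\mathfrak g'\supset\mathfrak h$ has its nilpotent cone inside $\overline O$, then $P/I_O$ surjects onto the coinvariant algebra of $\mathfrak g'$. In particular,
$$\text{the product of the positive roots of }\mathfrak g'\text{ is not in }I_O.\tag{9}$$

Let the datum be admissible, with $k\ge1$. If $m\ge1$, then $y_1\cdots y_n\in K_e$ by (R2). But $\lambda$ has $b_1\le n$ parts, so $\lambda\ge(2^n)$. By (9) for $\mathfrak{sl}_2^n$, (H) fails.

If $m=0$, then all $b_l\le2$. By (2), $K_e$ is generated by the $z_i^k$ and the power sums. These lie in $I_O$, because $Y^{2k}=0$ on $O$. This gives case 1, in agreement with [H].

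### 5.3 The case $\mathfrak g=\mathfrak{so}_N$

Let $\mu$ be the partition with parts $(m,b)$. Consider the condition
$$c=0\text{ and all }b_l\le m+1,\qquad\text{or}\qquad c\ge1\text{ and any two parts of }\mu\text{ differ by at most }1.\tag{$*$}$$

**Lemma 5.2.** If $(*)$ holds, then $I(m,c;b)\subset I_O$.

*Proof.* We first obtain (R2). Identify $\mathfrak{so}(V)$ with $\Lambda^2V$ and put $\omega_Y=\sum_{r\ge0}v^rY^{2r+1}$. For $Y=tx+Y_0$ with $x$ generic and $Y_0\in\overline O_0$,
$$\omega_Y=Y_0+\sum_l\frac{tx_l}{1-vt^2x_l^2}\,\omega_l,$$
where $\omega_l$ is a constant bivector of rank $2b_l$ and $Y_0$ has rank at most $2c$. Hence $\prod_l(1-vt^2x_l^2)^{\min(b_l,j)}\,\omega_Y^{\wedge j}$ has degree at most $B(j)+\min(c,j)-j$ in $v$.

This is a closed $G$-invariant condition on $(t,Y)$. For $t\ne0$ we have $tx+\overline O_0+\mathfrak n\subset G(tx+\overline O_0)$. Letting $t\to0$ gives the same bound for $\omega_Y^{\wedge j}$ on $\overline O$. On $\mathfrak h$, the nonzero coordinates of $\omega_Y^{\wedge j}$ are the series $j!\sum_py_Jh_p(J)v^p$. So (R2) lies in $I_O$.

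Now consider (R1). If $j\ge\mu_1$, its range is $p>n-j$, and (2) applies. Let $j<\mu_1$.

- If $c=0$, then $j\le m$ and the range is $p>B(j)$. Identity (1) with $U=\emptyset$ expresses $h_p(J)$ through (R2).
- If $c\ge1$, the range is $p>kj$. So $h_p(J)$ lies in the ideal generated by the $z_i^{k+1}$. These lie in $I_O$, because $Y^{2k+2}=0$ on $O$. ∎

**Lemma 5.3.** If $(*)$ fails, then $I(m,c;b)\not\subset I_O$.

*Proof.* Form $\mu^*=(m^*,b^*)$ from $(m,b)$ by moving one box from a part to another part that is smaller by at least 2. If $c=0$, move it from $b_1$ to $m$. Let $B^*(j)=\sum_l\min(b_l^*,j)$. If $c=0$ then $B^*\le B$. If $c\ge1$ then $B^*(1)=B(1)$ and $B^*\le B+1$. In both cases
$$2B^*(j)\le2B(j)+\min(2c,j).$$

Let $r_i$ be the column lengths of $\mu^*$, and put $\mathfrak g'=\prod\mathfrak{so}_{2r_i}\supset\mathfrak h$. A regular nilpotent element of $\mathfrak g'$ has type $\lambda^*=\bigcup(2r_i-1,1)$, with an extra part 1 if $N$ is odd. Sort $\mu^*$ decreasingly. The first $j$ parts of $\lambda^*$ sum to
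$$\min\Big(N,\ j+2\sum_{l\ge2}\min(\mu_l^*,j)\Big)\le\min\big(N,\ j+2B^*(j)\big).$$
By (8), the first $j$ parts of $\lambda$ sum to $\min(N,\ j+2B(j)+\min(2c,j))$. So $\lambda^*\le\lambda$. By (9), the product $\Pi$ of the positive roots of $\mathfrak g'$ is not in $I_O$.

Now $\Pi$ is the Specht polynomial of shape $\mu^*$ in the $z_i$. By Proposition 2.3, $\mathbb C[z]/I_\emptyset$ is isomorphic to the permutation module of $S_n$ on words of content $\mu$. This module has no constituent of shape $\mu^*<\mu$. Hence $\Pi\in I(m,c;b)$. ∎

Taking $c=0$ in Lemmas 5.1–5.3 gives the weak flatness criterion.

**Corollary 5.4.** Let $\mathfrak l=\mathfrak{so}_M\times\prod\mathfrak{gl}_{b_l}$ with $M\in\{2m,2m+1\}$ and $1\le b_1\le M$. Let $O$ be its Richardson orbit, and let $x\in\mathfrak t$ be generic. Then $I_O$ is the associated graded of the ideal of $Wx$ if and only if $b_1\le m+1$.

For an admissible datum we have $K_e=I(m,c;b)$. So (H) holds exactly when $(*)$ does. For $c=0$ this gives cases 2 and 3.

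For $c\ge1$, write the core as $(m+i,m-i)$. Admissibility requires each $b_l$ to be within 1 of $m+i$ or of $m-i$. Condition $(*)$ requires the $b_l$ to lie all in $\{m,m+1\}$ or all in $\{m-1,m\}$. If $k\ge1$, this forces $i\le2$. The values $i=0,1,2$ give case 4 when an odd part occurs, case 5 and case 6 respectively. The instances of these with $c=0$ are already contained in case 3.

### 5.4 Very even partitions

Here $K_{m,c}\subset K_e^L$, so $I(m,c;b)\subset K_e$ by Lemma 4.1. If $\pi$ has two different parts, then $(*)$ fails, and (H) fails by Lemma 5.3.

It remains to prove (H) for $\pi=(m^{2k+2})$ with $m=2c$. Then $\lambda=((2k+2)^m)$. Let $I^+=I_O$, and let $I^-$ be its image under $y_n\mapsto-y_n$. By Lemma 5.2, $I(m,c;b)\subset I^+\cap I^-$. We claim that
$$I(m,c-1;b)\subset I^++I^-.\tag{10}$$

For $Y\in O$, the space $\operatorname{im}Y^{2k+1}=\ker Y=(\operatorname{im}Y)^\perp$ has dimension $2c$. So $(Y^{2k+1})^{\wedge c}$ and the Hodge dual of $Y^{\wedge(n-c)}$ both span the line $\Lambda^{2c}\ker Y$. By equivariance their ratio is a nonzero constant on $O$.

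Restricting to $\mathfrak h$ gives $y_J^{2k+1}-\kappa_Jy_{J^c}\in I^+$ for $|J|=c$, with $\kappa_J\ne0$. Then $y_J^{2k+1}+\kappa_Jy_{J^c}\in I^-$. So $I^++I^-$ contains $y_J^{2k+1}$ for $|J|=c$, and $y_J$ for $|J|=n-c$.

The generators of $I(m,c-1;b)$ not already among those of $I(m,c;b)$ are the $y_Jh_p(J)$ with $j\ge c$ and $p=k\min(m,j)+c-j$.

- If $j\le m$, then $p=(k-1)j+c$. Each monomial of $h_p(J)$ has a $z$-exponent above $k$, or at least $c$ exponents equal to $k$. In either case its product with $y_J$ lies in $I^++I^-$.
- If $j\ge m$, then $j+p=n-c$. By (2), $y_Jh_p(J)$ is congruent to a combination of monomials involving $n-c$ distinct variables.

This proves (10). Therefore
$$2\dim P/I_O=\dim\frac P{I^+\cap I^-}+\dim\frac P{I^++I^-}\le d(m,c;b)+d(m,c-1;b)=\frac{2^n\,n!}{(m!)^{k+1}}.$$
The right side is $2\,|W/S_m^{k+1}|=2\dim H^*(\mathcal B_e)$. With Lemma 5.1 this gives $I_O=K_e$. This completes case 4 and the proof of Theorem B. ∎

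## References

- [BK] W. Borho, H. Kraft, Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, *Comment. Math. Helv.* 54 (1979).
- [BO] J. Brundan, V. Ostrik, Cohomology of Spaltenstein varieties, *Transform. Groups* 16 (2011).
- [BV] D. Barbasch, D. Vogan, Unipotent representations of complex semisimple groups, *Ann. of Math.* 121 (1985).
- [C1] J. Carrell, Orbits of the Weyl group and a theorem of DeConcini and Procesi, *Compositio Math.* 60 (1986).
- [C2] J. Carrell, Torus actions, localization and induced representations on cohomology, arXiv:1802.01742.
- [CL] V. Chari, S. Loktev, Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$, *Adv. Math.* 207 (2006).
- [CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, 1993.
- [DLP] C. De Concini, G. Lusztig, C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, *J. Amer. Math. Soc.* 1 (1988).
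- [DP] C. De Concini, C. Procesi, Symmetric functions, conjugacy classes and the flag variety, *Invent. Math.* 64 (1981).
- [ES] M. Ehrig, C. Stroppel, 2-row Springer fibres and Khovanov diagram algebras for type D, *Canad. J. Math.* 68 (2016).
- [FK] I. Frenkel, V. Kac, Basic representations of affine Lie algebras and dual resonance models, *Invent. Math.* 62 (1980).
- [FL] G. Fourier, P. Littelmann, Tensor product structure of affine Demazure modules and limit constructions, *Nagoya Math. J.* 182 (2006).
- [H] D. K. Hoang, Hikita conjecture for classical Lie algebras, arXiv:2409.13914.
- [Hi] T. Hikita, An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane, *IMRN* (2017).
- [HKM] D. K. Hoang, V. Krylov, D. Matvieievskyi, Around Hikita–Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties, arXiv:2410.20512.
- [HS] R. Hotta, T. Springer, A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups, *Invent. Math.* 41 (1977).
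- [Kas] M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, *Duke Math. J.* 71 (1993).
- [KP] H. Kraft, C. Procesi, On the geometry of conjugacy classes in classical groups, *Comment. Math. Helv.* 57 (1982).
- [KTWWY] J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, Highest weights for truncated shifted Yangians and product monomial crystals, *J. Comb. Algebra* 3 (2019).
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, 2002.
- [KuP] S. Kumar, C. Procesi, An algebro-geometric realization of equivariant cohomology of some Springer fibers, arXiv:1108.4339.
- [Li] P. Littelmann, A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras, *Invent. Math.* 116 (1994).
- [LMM] I. Losev, L. Mason-Brown, D. Matvieievskyi, Unipotent ideals and Harish-Chandra bimodules, arXiv:2108.03453.
- [Sch] A. Schrijver, *Combinatorial Optimization*, 2003.
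- [So] E. Sommers, Normality of very even nilpotent varieties in $D_{2l}$, arXiv:math/0309308.
- [SW] C. Stroppel, A. Wilbert, Two-block Springer fibers of types C and D: a diagrammatic approach to Springer theory, arXiv:1611.09828.
- [T] T. Tanisaki, Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups, *Tôhoku Math. J.* 34 (1982).
- [Z] X. Zhu, Affine Demazure modules and $T$-fixed point subschemes in the affine Grassmannian, *Adv. Math.* 221 (2009).
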